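\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}

\title[Sharp Bounds for Oscillatory Singular Integrals]{Sharp Sparse and Weighted Bounds for\\ Maximal Oscillatory Singular Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Maximally truncated singular integrals with a polynomial phase are known to have $(1,r)$ sparse norm $O(1/(r-1))$. We show that this loss need only be paid once along each chain of cubes, and we reach $r=1$ with an $L\log L$ condition. This lowers the known power of $[w]_{A_p}$ for every $1<p<\infty$, from $2$ to $3/2$ when $p=2$, and removes the logarithm from the weak-type $A_1$ bound. All the resulting powers are optimal for the class of operators considered. The estimates are new already for the kernel $e^{2\pi i y^d}/y$, for which we also show that the $(1,1)$ sparse bound fails.
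\end{abstract}

\maketitle

\section{Introduction}

Ricci and Stein \cite{RS} proved that a Calder\'on--Zygmund operator remains bounded on $L^p$ when its kernel is multiplied by a polynomial oscillation. Chanillo and Christ \cite{CC} obtained the weak $L^1$ estimate. We study the maximal truncations
\[
T_*f=\sup_{t>0}|T_tf|,\qquad T_tf(x)=\int_{|x-y|>t}e^{2\pi iP(x,y)}K(x,y)f(y)\,dy .
\]
Here $P$ is a real polynomial on $\R^n\times\R^n$ of degree at most $d$. We assume that, for some $0<\alpha\le1$ and all $|x-x'|\le\frac12|x-y|$,
\begin{equation}\label{e:hyp}
\begin{gathered}
|K(x,y)|\le \frac{C_0}{|x-y|^{n}},\qquad \sup_{t>0}\|T_t:L^2\to L^2\|\le C_0,\\
|K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|\le \frac{C_0|x-x'|^\alpha}{|x-y|^{n+\alpha}} .
\end{gathered}
\end{equation}
The $L^2$ hypothesis is necessary for what follows. For the Ricci--Stein operators it holds uniformly in the coefficients of $P$. The model case is the operator $H_d$ of convolution with $e^{2\pi iy^d}/y$ on $\R$, where $d\ge2$.

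Write $\av f_{I,r}=(|I|^{-1}\int_I|f|^r)^{1/r}$ and $\av f_I=\av f_{I,1}$. A collection of cubes $\cS$ is \emph{sparse} if its members $S$ contain pairwise disjoint sets of measure at least $\frac12|S|$. The norm $\|T:(r,s)\|$ is the best constant in
\[
|\av{Tf,g}|\le C\sup_{\cS\ \mathrm{sparse}}\ \sum_{S\in\cS}|S|\av f_{S,r}\av g_{S,s}
\]
for bounded, compactly supported $f,g$. Without oscillation one has the following.

\begin{thm}[\cite{Lac}]\label{t:CZ}
If $P=0$, then $\|T_*:(1,1)\|\lesssim1$.
\end{thm}

For phases $P(x-y)$, Lacey and Spencer \cite{LS} proved $(r,r)$ bounds. Krause and Lacey then established the next result, first for $H_d$ and later in general. As usual, $r'=r/(r-1)$.

\begin{thm}[\cite{KL1,KL2}]\label{t:KL}
If $K$ is a $C^1$ Calder\'on--Zygmund convolution kernel, then $\|T_*:(1,r)\|\lesssim r'$ for $1<r\le2$.
\end{thm}

Chen and Lu \cite{CL}, following \cite{CSS,CJ}, have recently extended this bound to rough homogeneous kernels. The weighted estimates deduced in \cite{KL1,KL2,CL} have a power of $[w]_{A_p}$ that is at least $p'$. Their best weak-type bound is $[w]_{A_1}[w]_{A_\infty}\log(e+[w]_{A_\infty})$.

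Theorem~\ref{t:KL} charges the factor $r'$ to every cube. Our main result shares a single such factor among all the cubes. Let $M$ be the Hardy--Littlewood maximal operator, and put
\[
\av g_{R,L\log L}=\frac1{|R|}\int_R|g|\log\Bigl(e+\frac{|g|}{\av g_R}\Bigr).
\]
This is comparable to $\av{M(g\one_R)}_R$ by \cite{Ste}. By Jensen's inequality it is $O(r'\av g_{R,r})$ for $1<r\le2$.

\begin{thm}\label{t:main}
Assume \eqref{e:hyp}. Let $1\le r\le2$, and let $f,g$ be bounded and compactly supported. There are a dyadic grid $\cD$, a sparse collection $\cS\subset\cD$, and numbers $\kappa_S\ge0$ such that
\begin{equation}\label{e:main}
\av{T_*f,|g|}\lesssim\sum_{S\in\cS}(1+\kappa_S)|S|\av f_S\av g_{S,r},
\end{equation}
and, for every $R\in\cD$,
\begin{align}
\sum_{S\subset R}\kappa_S|S|\av f_S&\le r'|R|\av f_R,\label{e:packf}\\
\sum_{S\subset R}\kappa_S|S|\av g_{S,r}&\le|R|\av g_{R,L\log L}.\label{e:packg}
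\end{align}
Condition \eqref{e:packf} is omitted when $r=1$. The implied constant depends only on $n,d,\alpha,C_0$, and not on $r$. The same statement holds with $f$ and $g$ interchanged everywhere except on the left of \eqref{e:main}.
\end{thm}

Keeping only the term $S=R$ in \eqref{e:packf} recovers Theorem~\ref{t:KL}. Doing the same in \eqref{e:packg}, with $r=1$, gives $(1,L\log L)$ and $(L\log L,1)$ sparse bounds. The full packing conditions give the following, where $[w]_{A_\infty}=\sup_Qw(Q)^{-1}\int_QM(w\one_Q)$.

\begin{corollary}\label{c:wtd}
For $1<p<\infty$ and $\sigma=w^{1-p'}$,
\begin{gather}
\av{T_*f,|g|}\lesssim\av{Mf,Mg},\label{e:MM}\\
\|T_*:L^1(w)\to L^{1,\infty}(w)\|\lesssim[w]_{A_1}[w]_{A_\infty}\lesssim[w]_{A_1}^2,\label{e:A1}\\
\|T_*\|_{L^p(w)}\lesssim_p[w]_{A_p}^{1/p}\Bigl([w]_{A_\infty}^{1/p'}+[\sigma]_{A_\infty}^{1/p}+\min\{[w]_{A_\infty},[\sigma]_{A_\infty}\}\Bigr).\label{e:Ap}
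\end{gather}
In particular $\|T_*\|_{L^p(w)}\lesssim_p[w]_{A_p}^{\gamma(p)}$, where $\phi=\frac{1+\sqrt5}2$ and
\[
\gamma(p)=\begin{cases}
\frac1{p-1},&1<p\le\phi,\\
1+\frac1p,&\phi\le p\le2,\\
\frac1p+\frac1{p-1},&2\le p\le\phi^2,\\
1,&\phi^2\le p<\infty.
\end{cases}
\]
\end{corollary}

These bounds are optimal in the class \eqref{e:hyp}. Let $U_d$ be convolution with $e^{2\pi iy^d}/(1+|y|)$ on $\R$.

\begin{thm}\label{t:sharp}
Let $d\ge2$. The operator $U_d$ satisfies \eqref{e:hyp}, and $\|U_d:(1,r)\|\approx r'$ for $1<r\le2$. For $U_d$, the power $2$ in \eqref{e:A1} cannot be lowered, nor can $\gamma(p)$ when $\phi\le p\le\phi^2$. For all other $p$, the power $\gamma(p)$ cannot be lowered for $H_d$.
\end{thm}

For $H_d$ itself, we do not determine the growth of the $(1,r)$ norm, the weak-type exponent, or the $A_p$ exponent when $\phi<p<\phi^2$. The first of these questions is tied to a classical problem on the Fourier partial sums $S_Nf$.

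\begin{proposition}\label{p:hardy}
Suppose that $\|H_d:(1,r)\|\lesssim(r')^\beta$ for all $1<r\le2$, for some $d\ge2$ and $\beta\ge0$. Then $S_Nf=O((\log N)^{\beta+\eta})$ almost everywhere, for all $f\in L^1(\mathbb T)$ and $\eta>0$. Consequently $\beta\ge\frac12$, and $H_d$ has no $(1,1)$ sparse bound.
\end{proposition}

Any $\beta<1$ would improve Hardy's estimate $S_Nf=o(\log N)$, which he conjectured to be sharp \cite{Har}.

The proof of Theorem~\ref{t:main} uses the $TT^*$ method of \cite{RS,CC}, the sorting of stopping cubes by depth from \cite{CC}, and the recursion of \cite{Lac,CCDO,KL1}. Three features are added.
\begin{enumerate}
\item Martingale differences at the scales dual to the frequencies of the phase control the truncations. They replace the Rademacher--Menshov argument of \cite{KL1,KL2}, and they localize well enough to give a BMO estimate.
\item Different generations of the recursion use disjoint ranges of dual scales. Their losses are therefore increments of the entropy of $g$, which telescope to \eqref{e:packg}.
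\item A loss also requires $f$ to concentrate on few frequencies. A bounded, monotone quantity measures this concentration, and its increments telescope to \eqref{e:packf}.
\end{enumerate}

\section{Lemmas}

\subsection{Notation}
Put $e(t)=e^{2\pi it}$ and $f(E)=\int_Ef$, and let $\ell(I)$ be the side length of $I$. With a dyadic grid fixed, $\E_\tau$ is the conditional expectation on its cubes of side $\tau$. The small constant $c>0$ may change from line to line, while $0<\delta\le1/(2d)$ is fixed and sufficiently small. All constants depend only on $n,d,\alpha,C_0$ unless we say otherwise.

\subsection{Oscillatory Estimates}
Let $p$ be a polynomial of degree at most $d$ and $J$ a cube. Put $\|p\|_J=\ell(J)\sup_J|\nabla p|$. We use three standard facts:
\begin{gather}
\sup_J|p|\approx\sum_\beta\ell(J)^{|\beta|}|\partial^\beta p(x)|\qquad(x\in J),\label{e:markov}\\
|\{x\in J:|p(x)|\le\eta\sup\nolimits_J|p|\}|\lesssim\eta^{1/d}|J|\qquad(p\ne0),\label{e:level}\\
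\Bigl|\int_Je(p)a\Bigr|\lesssim(1+\|p\|_J)^{-c}|J|.\label{e:vdc}
\end{gather}
The first two also hold for vector-valued $p$. In the third, $p$ is real, $|a|\lesssim1$, and $|a(x)-a(x')|\lesssim(|x-x'|/\ell(J))^\alpha$. Fact \eqref{e:markov} is equivalence of norms. For \eqref{e:level}, and for \eqref{e:vdc} with constant $a$, see \cite[Props.~2.1, 2.2]{SW}. For general $a$, freeze $a$ on subcubes $J'$ of side about $\|p\|_J^{-1/(2d)}\ell(J)$, and note that $\|p\|_{J'}\gtrsim\|p\|_J^{1/2}$.

We may assume $\nabla_x\nabla_yP\not\equiv0$. Otherwise $P$ is a function of $x$ plus a function of $y$, and Theorem~\ref{t:CZ} applies. Define
\begin{gather*}
\lambda(I)=\ell(I)\sup_{I\times I}|\nabla_x\nabla_yP|,\qquad\omega(I)=\ell(I)\lambda(I),\\
v(x,y)=(\nabla_xP)(x,y)-(\nabla_xP)(x,x).
\end{gather*}
Intersecting cubes of comparable size have comparable values of $\lambda$, and
\begin{equation}\label{e:growth}
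\lambda(J)\le\frac{\ell(J)}{\ell(I)}\lambda(I)\qquad(J\subset I).
\end{equation}
By \eqref{e:markov}, $\sup_{I\times I}|v|\approx\lambda(I)$, and $v$ has Lipschitz constant $O(\lambda(I)/\ell(I))$ on $I\times I$.

\begin{lemma}\label{l:regular}
The cubes of a dyadic grid can be divided into \emph{regular} and \emph{irregular} ones as follows. If $I$ is regular, then
\[
\sup_{y\in I}|v(z,y)|\approx\sup_{x\in I}|v(x,z)|\approx\lambda(I)\qquad\text{for all }z\in I.
\]
The irregular cubes satisfy $\sum_{I\subset R}|I|\lesssim|R|$ for every dyadic $R$.
\end{lemma}

\begin{proof}
Call $I$ regular if $\sup_I|p|\le2\inf_I|p|$ for each of the $O(1)$ polynomials $p(z)=\partial_x^\beta v_i(z,z)$ and $p(z)=\partial_y^\beta v_i(z,z)$. By \eqref{e:markov}, each supremum in the statement is then independent of $z$ up to constants. It is therefore comparable to $\sup_{I\times I}|v|$.

Fix one such $p\ne0$. Let $L_k(x)=\log(\sup_R|p|/\sup_I|p|)$, where $I\ni x$ lies $k$ generations below $R$. This increases in $k$. Suppose $I$ violates the condition for $p$. By \eqref{e:markov}, some cube $I'$ a fixed number $j$ of generations below $I$ has $\sup_{I'}|p|\le\frac34\sup_I|p|$. Hence $|I|\lesssim\int_I(L_{k+j}-L_k)$. Summing, we get $\sum|I|\lesssim\int_R\log(\sup_R|p|/|p|)$, which is $O(|R|)$ by \eqref{e:level}.
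\end{proof}

\subsection{Frequency Cells}
The next construction is a simple form of the tile structure used for polynomial Carleson operators, as in \cite{ZK}. Regard $P_y=P(\cdot,y)$ as an element of the space of polynomials of degree at most $d$ modulo constants. Let $D$ be the dimension of this space.

Fix a dyadic cube $I_{\mathrm{top}}$, and choose a maximal $1$-separated set $\mathcal N(I_{\mathrm{top}})$ for the norm $\|\cdot\|_{I_{\mathrm{top}}}$. Let $\xi_{I_{\mathrm{top}}}(y)$ be a measurable choice of a point of this set within distance $1$ of $P_y$. If $J$ is a child of $I$, let $\mathcal N(J)$ be a maximal $1$-separated subset of $\mathcal N(I)$ for $\|\cdot\|_J$. Let $\xi_J(y)\in\mathcal N(J)$ be a point within distance $1$ of $\xi_I(y)$ in that norm, chosen to depend only on $\xi_I(y)$. Since $\|\cdot\|_J\le\frac12\|\cdot\|_I$, induction gives $\|P_y-\xi_I(y)\|_I\le2$.

The level sets of $\xi_I$ in $I$ are the \emph{cells} of $I$. They have three properties.
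\begin{itemize}
\item[(a)] If $y,y'$ lie in one cell of $I$, then $\|P_y-P_{y'}\|_I\le4$.
\item[(b)] For $t\ge1$, the set $\{y':\|P_y-P_{y'}\|_I\le t\}$ meets $O(t^D)$ cells of $I$.
\item[(c)] If $Z$ is a cell of $I$ and $J\subset I$ is dyadic, then $Z\cap J$ lies in one cell of $J$.
\end{itemize}

Below, $T_I$ is an operator with kernel $e(P)K_I$, where $K_I$ is supported in $I\times I$ and
\begin{equation}\label{e:KI}
|K_I|\lesssim\frac1{|I|},\qquad|K_I(z)-K_I(z')|\lesssim\frac1{|I|}\Bigl(\frac{|z-z'|}{\ell(I)}\Bigr)^\alpha\quad(z,z'\in\R^{2n}).
\end{equation}

\begin{lemma}\label{l:TT}
If $\av h_I\lesssim1$ and $\int_Z|h|\le\eta|I|$ for every cell $Z$ of $I$, then $\|T_Ih\|_2^2\lesssim\eta^c\int_I|h|$.
\end{lemma}

\begin{proof}
By \eqref{e:vdc} and (b), for every $t\ge1$,
\[
\|T_Ih\|_2^2\lesssim\frac1{|I|}\int_I\!\int_I\frac{|h(y)h(y')|}{(1+\|P_y-P_{y'}\|_I)^{c}}\,dy'dy\lesssim(t^D\eta+t^{-c})\int_I|h|.
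\]
We may assume $\eta\le1$. Take $t=\eta^{-1/(2D)}$.
\end{proof}

\section{Proof of the Main Theorem}

Let $\mathcal M(f,g)(x)=\sup_{Q\ni x}\av f_Q\av g_Q$. It is standard that $\int\mathcal M(f,g)$ dominates every $(1,1)$ sparse form, and hence $\av{Mf,|g|}$. Conversely, it is dominated by a sparse form in one of the $3^n$ shifted dyadic grids. Terms bounded by $\int\mathcal M(f,g)$ are thus acceptable, with $\kappa_S=0$. A bounded sum of acceptable terms is acceptable, as we may keep the largest.

The middle thirds of the cubes of a given side length in the $3^n$ grids tile $\R^n$. Let $\{\eta_I\}$ be a corresponding smooth partition of unity, with $\eta_I$ supported in $\frac12I$. Let $\chi$ be smooth and supported in $[\frac1{16},\frac14]$, with $\sum_k\chi(2^{-k}t)=1$ for $t>0$. The kernels
\[
K_I(x,y)=K(x,y)\chi(|x-y|/\ell(I))\eta_I(y)
\]
satisfy \eqref{e:KI}, and they sum to $K$.

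We first remove the scales without oscillation. Partition $\R^n$ into the maximal standard dyadic cubes $Q$ with $\omega(Q)\le1$. Then $\omega(Q)\approx1$, so by \eqref{e:growth} the cubes $3Q$ have bounded overlap. Also, for $x\in Q$, the conditions $\omega(I)>1$ and $\ell(I)\ge\ell(Q)$ disagree for only $O(1)$ cubes $I\ni x$. Let $\zeta_Q$ be a smooth cutoff, equal to $1$ on $2Q$ and supported in $3Q$. On $Q$ we have
\begin{equation}\label{e:split}
T_*f\lesssim T_*(\zeta_Qf)+Mf+\sum_{\cD}\sup_t\Bigl|\sum_{I\in\cD:\ \omega(I)>1,\ \ell(I)\ge t}T_If\Bigr|.
\end{equation}
Let $z$ be the center of $Q$. The polynomial
\[
P_Q(x,y)=P(x,y)-P(x,z)-P(z,y)+P(z,z)
\]
has gradient $O(1/\ell(Q))$ on $3Q\times3Q$. Hence the kernel $\zeta_Q(x)e(P_Q)K\zeta_Q(y)$ satisfies \eqref{e:hyp} with zero phase. Theorem~\ref{t:CZ} gives
\[
\av{T_*(\zeta_Qf),|g|\one_Q}\lesssim\int\mathcal M(f\one_{3Q},g\one_Q)\lesssim\int_{3Q}\mathcal M(f,g),
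\]
which sums over $Q$ to an acceptable term.

Now fix $\cD$, and fix $2^{k_0}$ larger than the diameter of the union of the supports of $f$ and $g$. The cubes of side greater than $2^{k_0}$ contribute $O(2^{-nk_0}\|f\|_1\|g\|_1)$, which is acceptable. Let $\cD^+$ consist of the cubes with $\omega(I)>1$ and $\ell(I)\le2^{k_0}$. We shall bound
\begin{equation}\label{e:goal}
\Bigl\langle\sup_t\Bigl|\sum_{I\in\cD^+:\ \ell(I)\ge t}T_If_I\Bigr|,g\Bigr\rangle
\end{equation}
for $f,g\ge0$ and \emph{arbitrary} functions $|f_I|\le f$, using only \eqref{e:KI}. This also yields the interchanged statement. Indeed, linearizing the supremum in \eqref{e:split} produces $\int f\sum_IT_I^{\mathrm t}g_I$ with $|g_I|\le|g|$. The transposes $T_I^{\mathrm t}$ have the same form as the $T_I$, with the same $\omega$.

The first generation of $\cS$ consists of the cubes of $\cD^+$ of side $2^{k_0}$ that meet the support of $f$. We construct cells below each of them. Given $S\in\cS$, let $\cB(S)$ be the maximal dyadic cubes $B\subset S$ such that
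\[
\av f_B>4\av f_S,\quad\text{or}\quad\av g_{B,r}>4\av g_{S,r},\quad\text{or}\quad\omega(B)\le1.
\]
These form a finite partition of $S$, and each has $\omega(B)\ge c_1$ for a constant $c_1>0$. Add to $\cS$ those with $\omega(B)>1$, and repeat. The added cubes fill at most half of $S$, so $\cS$ is sparse.

Let $\cI(S)$ be the dyadic subcubes of $S$ that strictly contain a cube of $\cB(S)$. Then \eqref{e:goal} is at most $\sum_SE_S$, where
\[
E_S=\Bigl\langle\sup_{t\le t'}\Bigl|\sum_{I\in\cI(S):\ t\le\ell(I)\le t'}T_If_I\Bigr|,g\Bigr\rangle.
\]

We measure $E_S$ by the increments of two quantities. Let the \emph{dual scale} $\tau(I)$ be the power of two with $c_1/2<\tau(I)\lambda(I)\le c_1$. Then $\tau(I)\le\ell(I)$ for $I\in\cI(S)\cup\cB(S)$. By \eqref{e:growth}, $\tau$ is at least halved on passing to the parent. Put $\Psi(t)=t\log t$ and $\varepsilon=c_0(r-1)$, where the small constant $c_0$ is fixed in the next section. Define
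\begin{align*}
\mathrm{Ent}(I)&=\int_I\Psi(\E_{\tau(I)}g),&\Delta_S&=\mathrm{Ent}(S)-\sum_{B\in\cB(S)}\mathrm{Ent}(B),\\
\Phi(I)&=\sum_{Z\text{ cell of }I}\frac{f(Z)^{1+\varepsilon}}{f(I)^\varepsilon},&\Gamma_S&=\sum_{B\in\cB(S)}\Phi(B)-\Phi(S),
\end{align*}
with $\Phi(I)=0$ if $f(I)=0$. Jensen's inequality gives $\Delta_S\ge0$. H\"older's inequality and property (c) give
\[
\Phi(S)\le\sum_{Z\text{ cell of }S}\ \sum_{B\in\cB(S)}\frac{f(Z\cap B)^{1+\varepsilon}}{f(B)^\varepsilon}\le\sum_{B\in\cB(S)}\Phi(B),
\]
so $\Gamma_S\ge0$. The main Lemma is as follows.

\begin{lemma}\label{l:main}
For every $S\in\cS$,
\begin{align}
E_S&\lesssim\av f_S\bigl(|S|\av g_{S,r}+\Delta_S\bigr),&&1\le r\le2,\label{e:A}\\
E_S&\lesssim\av g_{S,r}\bigl(|S|\av f_S+r'\Gamma_S\bigr),&&1<r\le2.\label{e:C}
\end{align}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:main}, assuming Lemma~\ref{l:main}]
If $f$ or $g$ vanishes on $S$, put $\kappa_S=0$. Otherwise put
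\[
\kappa_S=\min\Bigl\{\frac{\Delta_S}{|S|\av g_{S,r}},\ \frac{r'\Gamma_S}{|S|\av f_S}\Bigr\},
\]
omitting the second entry if $r=1$. Then \eqref{e:main} holds.

Fix $R\in\cD$, and let $S_0$ be a maximal cube of $\cS$ inside $R$. Sums over $S\subset S_0$ telescope down to a partition of $S_0$. Since $0\le\Phi(I)\le f(I)$, we get $\sum_{S\subset S_0}\Gamma_S\le f(S_0)$. This proves \eqref{e:packf}. By Jensen's inequality,
\[
\sum_{S\subset S_0}\Delta_S\le\int_{S_0}\Psi(g)-|S_0|\Psi(\av g_{S_0}).
\]
By Jensen's inequality again, the sum of the right side over $S_0$ is at most
\[
\int_R\Psi(g)-|R|\Psi(\av g_R)=\int_Rg\log(g/\av g_R).
\]
This proves \eqref{e:packg}.
\end{proof}

\section{Proof of Lemma~\ref{l:main}}

Write $\cB=\cB(S)$ and $\cI=\cI(S)$, and normalize $\av f_S=\av g_{S,r}=1$. Then $\av f_I,\av g_{I,r}\lesssim1$ for $I\in\cI\cup\cB$. In particular $f(U)\lesssim|U|$ for any union $U$ of cubes of $\cB$. By Lemma~\ref{l:regular}, the irregular cubes contribute $O(|S|)$ to $E_S$. We therefore assume that $f_I=0$ for irregular $I$.

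For $y\in B\subset I$, with $B\in\cB$ and $I\in\cI$, define the \emph{depth} $s_I(y)=\log_2(\ell(I)/\ell(B))\ge1$. Put $Y_{I,s}=\{y\in I:s_I(y)=s\}$. For each $s$ these sets are disjoint, so
\begin{equation}\label{e:Y}
\sum_{I\in\cI}|Y_{I,s}|\le|S|.
\end{equation}
For regular $I$ and $x\in I$, set
\[
a_{I,s}(x)=\frac{2^{-\delta s}|Y_{I,s}|+|\{y\in Y_{I,s}:|v(x,y)|\le2^{1-s/2}\lambda(I)\}|}{|I|}.
\]
Set $a_{I,s}=0$ for irregular $I$. Applying \eqref{e:level} first in $y$ and then in $x$, with Lemma~\ref{l:regular} and \eqref{e:Y}, we find
\begin{equation}\label{e:a}
a_{I,s}\lesssim2^{-\delta s},\qquad\sum_{I\in\cI}\int_Ia_{I,s}\lesssim2^{-\delta s}|S|.
\end{equation}

Both inequalities of Lemma~\ref{l:main} rest on a local estimate. Fix $B\in\cB$ and $x_0\in B$. Let $B=I_0\subset I_1\subset\dots\subset I_N=S$ be the successive ancestors of $B$, and write $\lambda_k=\lambda(I_k)$ and $\tau_k=\tau(I_k)$.

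\begin{lemma}\label{l:local}
Let $s\ge1$ and $0\le m<m'\le N$, and let $J\subset B$ be dyadic with $\ell(J)\ge\tau_m$. For $m+s\le k\le m'$, let $|h_k|\le|f_{I_k}|$. Suppose $h_k$ is supported in $Y_{I_k,s}$ if $k>m+s$, and in $\bigcup_{t\ge s}Y_{I_k,t}$ if $k=m+s$. Then
\[
\Bigl\langle\max_{m+s\le l\le l'\le m'}\Bigl|\sum_{k=l}^{l'}T_{I_k}h_k\Bigr|\Bigr\rangle_J\lesssim2^{-\delta s}+\sum_{m<k\le m'}a_{I_k,s}(x_0).
\]
\end{lemma}

\begin{proof}
Put $\mu_k=\av{h_k}_{I_k}$ and $\mu=1+\sum_k\mu_k$. The right side dominates $2^{-\delta s}\mu$, and $|T_{I_k}h_k|\lesssim\mu_k$. So we may assume that $s$ is large. Only regular $I_k$ matter.

For $x\in I_k$ and $\xi\in\R^n$, we claim that
\begin{equation}\label{e:small}
\frac1{|I_k|}\int_{|v(x,y)-\xi|\le2^{-s/2}\lambda_k}|h_k(y)|\,dy\lesssim2^{-s/(2d)}.
\end{equation}
The cubes of $\cB$ that contribute have side at most $2^{-s}\ell(I_k)$. By the Lipschitz bound on $v$, they lie in $\{|v(x,\cdot)-\xi|\le2^{1-s/2}\lambda_k\}$. Since $v(x,x)=0$ and $I_k$ is regular, $\sup_{I_k}|v(x,\cdot)-\xi|\gtrsim\lambda_k$. Now \eqref{e:level} proves the claim.

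When $x=x_0$, $\xi=0$ and $k>m+s$, the same inclusion bounds the left side of \eqref{e:small} by $O(a_{I_k,s}(x_0))$. We may therefore discard from each $h_k$ the part where $|v(x_0,y)|\le2^{-s/2}\lambda_k$.

Put $p_y=P_y-P_{x_0}$ and
\[
G_k(x)=e(-P_{x_0}(x))T_{I_k}h_k(x)=\int e(p_y(x))K_{I_k}(x,y)h_k(y)\,dy.
\]
The gradient $\nabla p_y(x)=v(x,y)-v(x,x_0)$ equals $v(x_0,y)$ at $x_0$. It varies by $O(2^{-k}\lambda_k)$ on $B$, and $k\ge s$. So for $y$ in the support of $h_k$,
\[
2^{-s/2}\lambda_k\lesssim|\nabla p_y|\lesssim\lambda_k\qquad\text{on }B.
\]
Note that $2^s\tau_k\le\tau_m\le\ell(J)$. On $J$, the lower bound and \eqref{e:vdc} give $|\E_{2^s\tau_k}G_k|\lesssim2^{-cs}\mu_k$. The upper bound and \eqref{e:KI} give $|G_k-\E_{2^{-s}\tau_k}G_k|\lesssim2^{-cs}\mu_k$. With a total error $O(2^{-cs}\mu)$, we may thus replace $G_k$ by
\[
D_k=(\E_{2^{-s}\tau_k}-\E_{2^s\tau_k})G_k.
\]
Fix $x\in J$. Using \eqref{e:vdc}, the bound $\ell(J)\gtrsim2^s/\lambda_k$, and \eqref{e:small}, we have
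\[
\av{D_k}_{J,2}^2\lesssim\av{G_k}_{J,2}^2\lesssim\frac1{|I_k|^2}\iint\frac{|h_k(y)h_k(y')|\,dy\,dy'}{(1+\ell(J)|v(x,y)-v(x,y')|)^c}\lesssim2^{-cs}\mu_k.
\]
Since $2^s\tau_{k+2s}\le2^{-s}\tau_k$, the $D_k$ with $k$ in a fixed residue class modulo $2s$ are martingale differences on $J$. By Doob's inequality, the maximal sum of all the $D_k$ has normalized $L^2(J)$ norm $O(s(2^{-cs}\mu)^{1/2})$. This is $O(2^{-\delta s}\mu)$, because $\mu\ge1$.
\end{proof}

\begin{proof}[Proof of \eqref{e:A}]
Keep $B$ and $x_0$ fixed. Put $a_k=\sum_sa_{I_k,s}(x_0)\lesssim1$ and
\[
F_{m,m'}=\max_{m<l\le l'\le m'}\Bigl|\sum_{k=l}^{l'}T_{I_k}f_{I_k}\Bigr|,\qquad F_{m,m}=0.
\]
Split $f_{I_k}$ according to the value $s$ of $\min\{s_{I_k},k-m\}$, and sum Lemma~\ref{l:local} over $s$. For dyadic $J\subset B$ this gives
\begin{equation}\label{e:mean}
\av{F_{m,m'}}_J\lesssim1+\sum_{m<k\le m'}a_k\qquad\text{if }\ell(J)\ge\tau_m.
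\end{equation}
If instead $\ell(J)\le\tau_{m'}$ and $k\le m'$, then $e(-P_{x_0})T_{I_k}f_{I_k}$ varies by $O(2^{k-m'}+2^{-\alpha k})$ on $J$. Hence
\begin{equation}\label{e:osc}
\sup_JF_{m,m'}-\inf_JF_{m,m'}\lesssim1\qquad\text{if }\ell(J)\le\tau_{m'}.
\end{equation}

Divide $(0,N]$ into $O(1+\sum_ka_k)$ intervals $(m,m']$, on each of which $\sum a_k\lesssim1$. Fix one of them, and put $F=F_{m,m'}$. We claim that $F$ has mean oscillation $O(1)$ on every dyadic $J\subset B$ with $\ell(J)\le\tau_m$. Let $j\in[m,m']$ be the largest index with $\ell(J)\le\tau_j$. If $j=m'$, the claim is \eqref{e:osc}. Otherwise
\[
0\le F-F_{m,j}\lesssim1+F_{j+1,m'}.
\]
The claim follows on applying \eqref{e:osc} to $F_{m,j}$ and \eqref{e:mean} to $F_{j+1,m'}$.

Now let $\ell(J)=\tau_m$. By \eqref{e:mean} and the dyadic John--Nirenberg inequality, $\av{\exp(cF)}_J\lesssim1$. For $G\ge0$, Jensen's inequality gives
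\[
c\int_JFG\le\int_JG\log\frac G{\av G_J}+\log\av{\exp(cF)}_J\int_JG.
\]
Take $G=\E_{\tau_{m'}}g$. By \eqref{e:osc}, $\int_JFg\le\int_JFG+O(g(J))$. Summing over $J\subset B$, we obtain
\[
\int_BF_{m,m'}\,g\lesssim|B|+\int_B\bigl(\Psi(\E_{\tau_{m'}}g)-\Psi(\E_{\tau_m}g)\bigr).
\]
The last term telescopes over the intervals $(m,m']$, so
\[
\int_BF_{0,N}\,g\lesssim|B|\Bigl(1+\sum_{k,s}a_{I_k,s}(x_0)\Bigr)+\int_B\bigl(\Psi(\E_{\tau(S)}g)-\Psi(\E_{\tau(B)}g)\bigr).
\]
Average over $x_0\in B$, sum over $B$, and use \eqref{e:a}. The result is $E_S\lesssim|S|+\Delta_S$.
\end{proof}

For \eqref{e:C} we need to know that cells are thin.

\begin{lemma}\label{l:thin}
Let $Z$ be a cell of $I\in\cI$. The cubes $B\in\cB$ that lie in $Y_{I,s}$ and meet $Z$ have total measure $O(2^{-s/d}|I|)$.
\end{lemma}

\begin{proof}
If there is such a cube, then $\omega(I)\gtrsim4^s$ by \eqref{e:growth}. Fix $y_0\in Z$, and let $x$ be the first coordinate of a point of $\bar I\times\bar I$ at which $|\nabla_x\nabla_yP|$ is largest. By \eqref{e:markov}, the polynomial $p(y)=v(x,y)-v(x,y_0)$ has $\sup_I|p|\gtrsim\lambda(I)$. By property (a), $|p|\le4/\ell(I)\lesssim4^{-s}\lambda(I)$ on $Z$. So $|p|\lesssim2^{-s}\lambda(I)$ on the cubes in question, and \eqref{e:level} applies.
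\end{proof}

\begin{proof}[Proof of \eqref{e:C}]
For $y$ in a cell $Z$ of $I$, put $\theta_I(y)=f(Z)/|I|$. Since $1/\varepsilon\approx r'$, it is enough to prove
\begin{gather}
E_S\lesssim|S|+\sum_{I\in\cI}\int_I\theta_I^\varepsilon f,\label{e:C1}\\
\sum_{I\in\cI}\int_I\theta_I^\varepsilon f\lesssim|S|+\Gamma_S/\varepsilon.\label{e:C2}
\end{gather}

We begin with \eqref{e:C1}. Let $A$ be a large integer constant. Where $f>0$, we have $\theta_I>0$ almost everywhere, and we put
\[
u_I=\max\{As_I,\lfloor\log_2(1/\theta_I)\rfloor\}.
\]
Thus $2^{-u_I}\le2\theta_I$. For $s\ge1$ and $u\ge As$, let $h_I$ be the restriction of $f_I$ to $\{s_I=s,\ u_I=u\}$. Let $F^{s,u}$ be the maximal sum in the definition of $E_S$, with $h_I$ in place of $f_I$. We claim that, if $c_0$ is small enough,
\begin{equation}\label{e:L1}
\|F^{s,u}\|_1\lesssim2^{-2c_0u}|S|.
\end{equation}

Suppose first that $u>As$. Then $\theta_I\le2^{-u}$ on the support of $h_I$. Also $h_I=0$ unless $|Y_{I,s}|\ge2^{-ns}|I|$. Lemma~\ref{l:TT} and Cauchy--Schwarz give
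\[
\|T_Ih_I\|_1\lesssim2^{-cu+ns}|Y_{I,s}|.
\]
Choose $A\ge2n/c$, and sum using \eqref{e:Y}.

Suppose next that $u=As$. On each $B\in\cB$, treat the terms $I_k$ with $k\ge s$ by Lemma~\ref{l:local}, taking $m=0$ and $J=B$. Averaging over $x_0$ and using \eqref{e:a}, we see that these terms contribute $O(2^{-\delta s}|S|)$. At each point there are fewer than $s$ other terms. By Cauchy--Schwarz, Lemmas~\ref{l:thin} and~\ref{l:TT}, and \eqref{e:Y}, they contribute at most
\[
(s|S|)^{1/2}\Bigl(\sum_{I\in\cI}\|T_Ih_I\|_2^2\Bigr)^{1/2}\lesssim s^{1/2}2^{-cs}|S|.
\]
This proves \eqref{e:L1}.

Split $g$ at height $2^{c_0u}$. The upper part has average $O(2^{-c_0u(r-1)})=O(2^{-\varepsilon u})$ on each $I\in\cI$, since $\av g_{I,r}\lesssim1$. Using \eqref{e:L1} for the lower part and the size of $K_I$ for the upper part, we get
\[
\av{F^{s,u},g}\lesssim2^{-c_0u}|S|+\sum_{I\in\cI}2^{-\varepsilon u}f(\{y\in I:s_I=s,\ u_I=u\}).
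\]
Summing over $s\ge1$ and $u\ge As$ proves \eqref{e:C1}.

We turn to \eqref{e:C2}, ignoring cubes $B$ with $f(B)=0$. For $y$ in a cell $Z'$ of $B\in\cB$, put $\pi(y)=f(Z')/f(B)$. Then $\Phi(B)=\int_B\pi^\varepsilon f$. Let $Z$ be a cell of $I\in\cI$. For $B\subset Y_{I,s}$ meeting $Z$, put $b_B=2^{\delta s}f(B)$. Lemma~\ref{l:thin} gives $\sum_Bb_B\le C|I|$, with $C\ge1$. By H\"older's inequality and property (c),
\[
\int_Z\theta_I^\varepsilon f=\frac{f(Z)^{1+\varepsilon}}{|I|^\varepsilon}\le C^\varepsilon\sum_B\frac{f(Z\cap B)^{1+\varepsilon}}{b_B^\varepsilon}\le C^\varepsilon\int_Z2^{-\delta\varepsilon s_I}\pi^\varepsilon f.
\]
We use this twice. First, $f(S)=|S|$, so the case $I=S$ gives
\[
C^{-\varepsilon}\Phi(S)\le\int_S2^{-\delta\varepsilon s_S}\pi^\varepsilon f.
\]
Second, as $I$ runs over the cubes of $\cI$ containing $y$, the depth $s_I(y)$ runs over $1,\dots,s_S(y)$. Summing the geometric series,
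\[
\sum_{I\in\cI}\int_I\theta_I^\varepsilon f\lesssim\frac1\varepsilon\int_S(1-2^{-\delta\varepsilon s_S})\pi^\varepsilon f\le\frac1\varepsilon\Bigl(\sum_{B\in\cB}\Phi(B)-C^{-\varepsilon}\Phi(S)\Bigr).
\]
Since $1-C^{-\varepsilon}\lesssim\varepsilon$ and $\Phi(S)\le|S|$, this is \eqref{e:C2}.
\end{proof}

\section{Proof of Corollary~\ref{c:wtd}}

By the usual limiting arguments, we may take all test functions to be bounded and compactly supported. We use two known results.

First, $\av w_{Q,1+\eta}\le2\av w_Q$ for $\eta=c/[w]_{A_\infty}$, by \cite{HP}. Given $1<\rho\le2$, define $r$ by $r'=\rho'(1+\eta)/\eta$. Then $r'\approx_\rho[w]_{A_\infty}$, and H\"older's inequality gives
\begin{equation}\label{e:RH}
\av{hw}_{Q,r}\lesssim\av w_Q\Bigl(\frac1{w(Q)}\int_Q|h|^\rho w\Bigr)^{1/\rho}.
\end{equation}
Second, by \cite{HL}, the operator $f\mapsto\sum_{S\in\cS}\av f_S\one_S$ has norm on $L^p(w)$ at most
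\begin{equation}\label{e:HL}
C_p[w]_{A_p}^{1/p}\bigl([w]_{A_\infty}^{1/p'}+[\sigma]_{A_\infty}^{1/p}\bigr).
\end{equation}

\begin{proof}[Proof of \eqref{e:MM} and \eqref{e:A1}]
Apply Theorem~\ref{t:main} with $r=1$, and put $\mu_S=(1+\kappa_S)\int_S|g|$. Sparseness and \eqref{e:packg} give $\sum_{S\subset R}\mu_S\lesssim\int_RM(g\one_R)$. Let $\mathcal R_t$ be the maximal cubes of $\cD$ with $\av f_R>t$, and let $t_0$ be the supremum of $\av f_S$ over the cubes with $\mu_S\ne0$. Then
\begin{equation}\label{e:cake}
\av{T_*f,|g|}\lesssim\sum_S\mu_S\av f_S\lesssim\int_0^{t_0}\sum_{R\in\mathcal R_t}\int_RM(g\one_R)\,dx\,dt.
\end{equation}
The right side is at most $\av{Mf,Mg}$, which proves \eqref{e:MM}.

For the weak type, put $X=[w]_{A_1}\|f\|_{L^1(w)}$, so that $w(\{Mf>t\})\lesssim X/t$. Given a bounded set $E$ on which $w$ is bounded, put $E'=E\setminus\{Mf>CX/w(E)\}$. For large $C$ we have $w(E')\ge w(E)/2$. Take $g=w\one_{E'}$, so that $t_0\le CX/w(E)$. By \eqref{e:RH} with $\rho=2$,
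\[
\int_RM(g\one_R)\lesssim[w]_{A_\infty}w(R)^{1/2}w(E\cap R)^{1/2}.
\]
By Cauchy--Schwarz, \eqref{e:cake} is then at most a constant times
\[
[w]_{A_\infty}\int_0^{t_0}(Xw(E)/t)^{1/2}\,dt\lesssim[w]_{A_\infty}X.
\]
This is the dual form of \eqref{e:A1}.
\end{proof}

\begin{proof}[Proof of \eqref{e:Ap}]
Constants here may depend on $p$. Let $g=hw$, with $\|f\|_{L^p(w)}=\|h\|_{L^{p'}(w)}=1$. Fix $1<\rho<\min\{2,p'\}$, and apply Theorem~\ref{t:main} with the $r$ of \eqref{e:RH}. Let $M_w$ be the dyadic maximal operator for the measure $w\,dx$, and put $G=(M_w|h|^\rho)^{1/\rho}$. Then
\[
\|G\|_{L^{p'}(w)}\lesssim1,\qquad|R|\av g_{R,r}\lesssim w(R)\inf_RG\quad(R\in\cD).
\]
The part of \eqref{e:main} without $\kappa_S$ is thus $O(\int\sum_S\av f_S\one_S\,Gw)$, which is controlled by \eqref{e:HL}.

By H\"older's inequality, the other part is at most $[w]_{A_p}^{1/p}\Sigma_1^{1/p}\Sigma_2^{1/p'}$, where
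\[
\Sigma_1=\sum_S\kappa_S|S|\av f_S\Bigl(\frac{\av f_S}{\av\sigma_S}\Bigr)^{p-1},\quad
\Sigma_2=\sum_S\kappa_S|S|\av g_{S,r}\Bigl(\frac{\av g_{S,r}}{\av w_S}\Bigr)^{p'-1}.
\]
Recall Carleson's lemma: if $\sum_{S\subset R}c_S\le\nu(R)$ for all $R$, then $\sum_Sc_Su_S\le\int\sup_{S\ni x}u_S\,d\nu$ for all $u_S\ge0$. By \eqref{e:packf} and \eqref{e:packg}, it applies to $\Sigma_1$ with $d\nu=r'|f|\,dx$, and to $\Sigma_2$ with $d\nu=Cr'Gw\,dx$. Hence
\[
\Sigma_1\le r'\int M_\sigma(f/\sigma)^{p-1}|f|\lesssim r',\qquad\Sigma_2\lesssim r'\int G^{p'}w\lesssim r'.
\]
This proves \eqref{e:Ap} with $[w]_{A_\infty}$ in place of the minimum. The interchanged form of Theorem~\ref{t:main} proves it with $[\sigma]_{A_\infty}$, by the same argument for $\sigma\in A_{p'}$. Finally, $[w]_{A_\infty}\lesssim[w]_{A_p}$ and $[\sigma]_{A_\infty}\lesssim[w]_{A_p}^{1/(p-1)}$, which gives the exponent $\gamma(p)$.
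\end{proof}

\section{Lower Bounds}

The examples align the phases on a lattice. This idea goes back to Kolmogorov's divergent Fourier series, and it was used in \cite{FKL} for the maximally modulated form of $H_2$.

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
By van der Corput's lemma, $\int_a^be(y^d-\xi y)\,dy=O(1)$ uniformly in $a,b,\xi$. Since $(1+|y|)^{-1}$ has bounded variation, the truncations of $U_d$ have uniformly bounded multipliers. So \eqref{e:hyp} holds.

Let $L$ be large, $N=2^L$, and $\eta=N^{-d}$. Let $F$ and $G$ be the $\eta$-neighborhoods of the odd and of the even integers in $[0,N]$. For $x\in G$ and $y\in F$, the number $(x-y)^d$ is within $O(1/N)$ of an integer. So if $f\ge0$ is supported on $F$, with mass $m$ on each component, then
\begin{equation}\label{e:align}
\operatorname{Re}U_df\gtrsim mL\qquad\text{on }G.
\end{equation}

\emph{The sparse norm.} Take $r'=L$, $f=\one_F$ and $g=\one_G$. Then $|\av{U_df,g}|\gtrsim LN\eta^2$. An interval $S$ meeting both $F$ and $G$ has length at least $\frac12$. Since $\eta^{1/r}\approx\eta$, it satisfies
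\[
\av f_S\av g_{S,r}\lesssim\eta^2\min\{1,N/|S|\}^{1+1/r}.
\]
Every sparse form is therefore $O(N\eta^2)$, and $\|U_d:(1,r)\|\gtrsim r'$. The matching upper bound follows from Theorem~\ref{t:main}.

\emph{The weak type.} Let $w$ have period $2$, with $w(x)=|x|^{-1+1/L}$ for $|x|\le1$. Then $[w]_{A_1}\approx L$, $w(F)\approx N\eta$ and $w(G)\approx NL$. By \eqref{e:align} with $f=\one_F$, the weak-type norm is at least $cL^2$.

\emph{The strong type.} For $1<p\le2$, let $w$ have period $2$, with
\[
w(x)=\begin{cases}L^{-1}|x|^{-1+1/L},&|x|\le\frac12,\\ L^{p-2}|x-1|^{(p-1)(1-1/L)},&|x-1|<\frac12.\end{cases}
\]
We check that $[w]_{A_p}\lesssim L$. On intervals of length at least $\frac14$, we have $\av w\lesssim1$ and $\av\sigma\lesssim L^{1/(p-1)}$. On a shorter interval containing a half-integer, $L^{-1}\lesssim w\lesssim L^{p-2}\le1$. On any other interval, $w$ is a multiple of a power weight with characteristic $O(L)$.

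Take $f=\sigma\one_F$. Then $m\approx L^{1/(p-1)}$, $\|f\|_{L^p(w)}^p\approx Nm$, and $w(G)\approx N$. So \eqref{e:align} gives
\[
\|U_d\|_{L^p(w)}\gtrsim Lm^{1/p'}\approx L^{1+1/p}.
\]
For $p>2$, duality gives the exponent $(1+1/p')/(p-1)=\frac1p+\frac1{p-1}$.

Finally, dilations preserve $[w]_{A_p}$ and change the kernel of $H_d$ into $e(\Lambda y^d)/y$, for any $\Lambda>0$. Letting $\Lambda\to0$, any bound for $H_d$ in terms of $[w]_{A_p}$ passes to the Hilbert transform. For that operator the exponent cannot be less than $\max\{1,\frac1{p-1}\}$, by \cite{Buc}.
\end{proof}

\begin{remark}
The same example applies to the rough operators $T_\Omega$ on $\R^2$, with kernel $\Omega(y/|y|)|y|^{-2}$. Let $G$ and $F$ be the $N^{-3}$-neighborhoods of the points of $\mathbb Z^2$ and of $\mathbb Z^2+(\frac12,\frac12)$ in $[0,N]^2$. The directions of $G-F$ have measure $O(1/N)$. So some $\Omega$ with mean zero and $|\Omega|\le1$ equals $1$ on all of them, and \eqref{e:align} holds for $T_\Omega$.

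Let $w$ equal $L^{-1}|x-z|^{-2+1/L}$ within distance $\frac14$ of $z\in\mathbb Z^2$. Let it equal $|x-z|^{2-1/L}$ within distance $\frac14$ of $z\in\mathbb Z^2+(\frac12,\frac12)$, and $1$ elsewhere. As above, $[w]_{A_2}\lesssim L$ and $\|T_\Omega\|_{L^2(w)}\gtrsim L^{3/2}$. Thus the exponent in the bound $\|T_\Omega\|_{L^2(w)}\lesssim\|\Omega\|_\infty[w]_{A_2}^2$ of \cite{HRT} cannot be lowered below $3/2$. We claim no new upper bounds for rough kernels.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{p:hardy}]
Let $Y$ be a large integer, and put $q=r'=\log Y$, so that $r\le3/2$. For $\mu=\sum_{|j|\le Y}c_j\delta_j$, define
\[
\mathcal C(x)=\sup_{\theta\in\R}\Bigl|\sum_j\frac{c_je(j\theta)}{x-j}\Bigr|.
\]
We first show that
\begin{equation}\label{e:carleson}
|\{\mathcal C>t\}|\lesssim q^\beta\|\mu\|/t.
\end{equation}
Put $t_0=tq^{-\beta}$. By the maximal theorem, it suffices to bound $|E|$ for compact sets $E\subset\{\mathcal C>t,\ M\mu\le t_0\}\setminus\mathbb Z$. For $\theta\in\mathbb T^{d-1}$, put
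\[
W(x,\theta)=\sum_j\frac{c_je(\theta_1j+\dots+\theta_{d-1}j^{d-1})}{x-j},\qquad u_i(x)=(-1)^i\binom dix^{d-i}.
\]
Since $W$ has degree at most $Y^{d-1}$ in $\theta$ and $q=\log Y$, Bernstein's inequality gives $\mathcal C(x)\lesssim\|W(x,\cdot)\|_q$.

Convolution with $e(\Lambda y^d)/y$ has the same sparse norm as $H_d$. It maps $\sum_jc_je(-\Lambda(-j)^d)\delta_j$ to $e(\Lambda x^d)W(x,\Lambda u(x))$. Test this against $g_\Lambda$, with the appropriate argument and with modulus
\[
|g_\Lambda(x)|=\one_E(x)\,|W(x,\Lambda u(x))|^{q-1}\,\|W(x,\cdot)\|_q^{1-q}.
\]
The point masses may be approximated by bumps, since $E$ is at positive distance from $\mathbb Z$. Only intervals that meet $E$ and have length at least some $\ell_E>0$ contribute to a sparse form. Let $\widetilde M_r$ be the maximal $L^r$ average over intervals of length at least $\ell_E$. Then
\[
\int_E|W(x,\Lambda u(x))g_\Lambda(x)|\,dx\lesssim q^\beta\int\min\{M\mu,t_0\}\widetilde M_rg_\Lambda\lesssim q^\beta(t_0\|\mu\|)^{1/2}\|\widetilde M_rg_\Lambda\|_2.
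\]
As $\Lambda\to\infty$, the curve $\Lambda u(x)$ equidistributes in $\mathbb T^{d-1}$, by \eqref{e:vdc} and Weyl's criterion. The left side therefore tends to $\int_E\|W(x,\cdot)\|_q\,dx\gtrsim t|E|$. Also $\int_I|g_\Lambda|^r\to|I\cap E|$, uniformly over intervals $I$. By dominated convergence,
\[
\|\widetilde M_rg_\Lambda\|_2\to\|\widetilde M_r\one_E\|_2\lesssim|E|^{1/2}.
\]
This proves \eqref{e:carleson}.

Now let $f\in L^1(\mathbb T)$ and $Y=4N$. Let $V$ be the de la Vall\'ee Poussin mean of $f$, of degree at most $2N$, that has the same Fourier coefficients as $f$ on $[-N,N]$. Put $c_j=V(j/Y)/Y$ for $-Y/2\le j<Y/2$. Then $\sum|c_j|\lesssim\|f\|_1$, and $\sum c_j\delta_{j/Y}$ has the same partial sums as $f$ up to order $N$. The Dirichlet kernel is $\sin((2m+1)\pi y)/(\pi y)+O(1)$ for $|y|\le\frac34$. Hence
\[
\max_{m\le N}|S_mf(x)|\lesssim\|f\|_1+Y\mathcal C(Yx),\qquad|x|\le\tfrac14.
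\]
By \eqref{e:carleson} and translation, $\max_{m\le N}|S_mf|$ has weak $L^1$ norm $O((\log N)^\beta\|f\|_1)$. The Borel--Cantelli lemma, applied along $N=2^{2^i}$, gives the stated growth rate.

Konyagin \cite{Kon} proved that whenever $1\le\psi(N)=o(\sqrt{\log N/\log\log N})$, some $f\in L^1(\mathbb T)$ has $\limsup_N S_Nf/\psi(N)=\infty$ everywhere. Therefore $\beta\ge\frac12$. A $(1,1)$ sparse bound would allow $\beta=0$, so there is none.
\end{proof}

\end{document}
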